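# Néron models of formally finite type for rigid analytic groups

Claude

*Autonomous unpublished manuscript*

## Introduction

**Motivation**

Let $R$ be a complete discrete valuation ring with fraction field $K$, residue field $k$ and uniformizer $\pi$. In his work on the base change conductor, Chai [Ch] proposed to test the Néron property of a rigid $K$-group against all smooth formal $R$-schemes of locally *formally finite* (ff) type, such as $\operatorname{Spf}R[[T]]$. Their generic fibers need not be quasi-compact, and they carry unbounded functions. This has been the obstacle to a general existence theory. We show that Chai's Néron models exist whenever the classical formal Néron models do. No assumption is made on $K$ or $k$, and the groups need not be commutative.

**Formal Néron models**

Let $G$ be a smooth rigid $K$-group. An *ff Néron model* of $G$ is a smooth formal $R$-scheme $\mathfrak N$ of locally ff type with a morphism $\mathfrak N^{\rm rig}\to G$ such that
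$$\operatorname{Hom}_R(\mathfrak X,\mathfrak N)\longrightarrow\operatorname{Hom}_K(\mathfrak X^{\rm rig},G)$$
is bijective for every smooth $\mathfrak X$ of locally ff type. Using formal schemes of locally *topologically finite* (tf) type throughout, one obtains the notion of a *tf Néron model* $\mathfrak G$.

Bosch and Schlöter [BS] proved that $\mathfrak G$ exists if the unramified points of $G$ are bounded, or if $G$ is the analytification of a group with a Néron lft-model. Chai constructed $\mathfrak N$ for Galois twists of generic fibers of affine completions of algebraic Néron models.

Kappen avoided unbounded functions by admitting only *uniformly rigid* morphisms. His main theorem ([K1] 2.4.1.4, cf. also [K2]) says that uniformly rigid morphisms from smooth test objects of ff type extend to $\mathfrak G$. It assumes that $G$ and $\mathfrak G$ are quasi-paracompact and that $\mathfrak G^{\rm rig}$ is a retrocompact open subgroup containing all formally unramified points. As he observes in [K2] 1.3, the statement fails for arbitrary rigid morphisms, for instance for the identity of the open unit disc.

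**Néron models for arbitrary rigid morphisms**

Our main results are the following.

**4.4 Theorem.** *A smooth rigid $K$-group $G$ has an ff Néron model $\mathfrak N$ if and only if it has a tf Néron model $\mathfrak G$. In this case $\mathfrak N^{\rm rig}$ is an open subgroup of $G$, and $\mathfrak G$ is the dilatation of $\mathfrak N$ in the Zariski closure of $\mathfrak N(k^{\rm sep})$.*

**5.1 Theorem.** *Let $G$ have a tf Néron model $\mathfrak G$, and let $\mathfrak X$ be smooth of locally ff type. A rigid morphism $\mathfrak X^{\rm rig}\to G$ extends to a morphism $\mathfrak X\to\mathfrak G$ if and only if it maps each formal fiber of $\mathfrak X$ into a quasi-compact open subspace of $G$.*

Uniformly rigid morphisms satisfy this condition, so Theorem 5.1 contains Kappen's theorem. It also shows that $\mathfrak N=\mathfrak G$ for quasi-compact groups and for algebraic groups in characteristic zero, cf. Corollary 5.2.

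The proof begins with a dichotomy: a polydisc in $G$ either generates a quasi-compact subgroup, or it gives rise to an expanding inner automorphism (Section 2). The existence of $\mathfrak G$ excludes the second case. Hence all discs through the unit lie in a single open polydisc, which yields the formal group of $\mathfrak N$ (Section 3). Section 4 globalizes this.

Several ideas come from earlier work. Generating subgroups by smooth formal schemes and extending formal tori are taken from Lütkebohmert's study of quasi-compact and proper groups [Lü2]. Lemma 2.1 is a form of the Weil extension theorem [BS] 2.6. The volume argument in Lemma 4.1 is Néron's, cf. [BLR] 4.3. The use of linear compactness in Proposition 3.2 goes back to Lazard [La], and the use of formally unramified boundary points in Section 5 is Kappen's.

## 1. Complements on rigid and formal geometry

Rigid spaces are separated, and we regard them as adic spaces. Thus any union of open subspaces is an open subspace; in Tate's topology it is only quasi-open in the sense of [BS] 6.4. A *point* is a $\bar K$-valued point, and $C$ is the completion of $\bar K$. A quasi-compact open subspace is determined by its points, and its Berkovich points form a compact Hausdorff space.

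*Formal fibers* are taken over $\bar k$-valued points. Those of a smooth formal scheme are open unit polydiscs $\mathbb D^n$ over a finite extension, cf. [K1] 2.1.6.3.

A radius is *rational* if it lies in $|\bar K^\times|$. Closed polydiscs have rational radii, and open polydiscs have arbitrary radii. A polydisc $P$ is pointed by its origin, and its radii define a norm $\|\cdot\|_P$ on its tangent space. We write $P(c)$ for the polydisc obtained by multiplying all radii by $c$.

We use the following facts.

* **(A)** A flat morphism of quasi-compact rigid spaces has a flat formal model, in which finitely many given quasi-compact open subspaces come from open formal subschemes. In particular, its image is quasi-compact open; cf. [BL] I 4.4 and II §5.
* **(B)** If $\operatorname{Spf}A$ is smooth of ff type, then $A$ is the ring of power-bounded functions on its generic fiber; cf. [dJ] 7.4.1.
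* **(C)** A quasi-compact smooth rigid group has a quasi-compact tf Néron model, whose generic fiber is an open subgroup; cf. [BS] 1.2.
* **(D)** A morphism from a smooth connected space is determined by its Taylor expansion at a rational point. If it is given over a finite extension $L$ and the expansion is defined over $K$, then it is defined over $K$. This follows from the identity theorem over $L\otimes_KL$ and flat descent, cf. [Co] §4.2.
* **(E)** An étale morphism that is injective on points is an open immersion; cf. [BGR] 7.3.3/5 and 8.2.1/4.

**1.1 Lemma.** *A pointed morphism $h\colon P\to P'$ of open polydiscs maps $P(c)$ into $P'(c)$ for $c\le1$. If $dh_0$ has an inverse of norm at most $\theta$, where $\theta\geq1$, then $h$ has a pointed inverse on $P'(\theta^{-2})$, whose image contains $P(\theta^{-2})$.*

*Proof.* The first claim is clear from the power series. For the second, we may extend scalars and assume that all radii are $1$. Then $dh_0^{-1}\circ h$ is the identity plus higher terms with coefficients bounded by $\theta$, so it is an automorphism of $P(\theta^{-1})$. Hence $h$ maps $P(\theta^{-1})$ isomorphically onto a subspace containing $P'(\theta^{-2})$. □

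Let $L/K$ be finite, with an orthogonal basis $1=e_1,\dots,e_m$. We say that a rigid $K$-space $U$ has *defect at most $\theta$* for $L$ if the supremum norm on $U_L$ satisfies
$$\max_j|a_je_j|\le\theta\,\Big|\sum_j a_je_j\Big|\qquad\text{for all }a_j\in\mathcal O(U).\tag{1}$$
Polydiscs have defect $1$, and taking the product with a polydisc does not increase the defect.

**1.2 Lemma.** *Let $U$ have defect at most $\theta$ for $L$. Let $P\subseteq U_L$ be an open subspace which is an open polydisc centered at $e\in U(K)$, and whose coordinates extend to $U_L$ with the same supremum norms. Then $U$ contains an open $K$-polydisc $P'$, centered at $e$, with $P(\theta^{-4})\subseteq P'_L\subseteq P$. If $\theta=1$, the coordinates of $P'$ extend to $U$ with the same supremum norms.*

*Proof.* The $P$-norm of a cotangent vector $\xi$ is the minimum of $|f|$ over all $f\in\mathcal O(U_L)$ with $f(e)=0$ and $df_e=\xi$. So (1) also holds for cotangent vectors.

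Choose an orthogonal basis $\xi_i$ of the cotangent space over $K$, with norms $\tau_i$. By (1), $\xi_i$ lifts to some $h_i\in\mathcal O(U)$ with $h_i(e)=0$ and $|h_i|\le\theta\tau_i$. Moreover, $\|\sum c_i\xi_i\|\ge\theta^{-1}\max|c_i|\tau_i$ for $c_i\in L$. Thus $h=(h_i)$ maps $P$ to the open polydisc of radii $\theta\tau_i$, and $\|dh_e^{-1}\|\le\theta^2$. The inverse provided by Lemma 1.1 is defined over $K$ by (D). Let $P'$ be its image. □

The next lemma will deal with test objects that have no unramified points.

**1.3 Lemma.** *Let $\mathfrak X=\operatorname{Spf}A$ be smooth and local. Let $L/K$ be a finite extension with uniformizer $\pi$, whose residue field $l$ is purely inseparable over $k$ and contains that of $A$. Write $A\otimes_R\mathcal O_L=\mathcal O_L[[T_1,\dots,T_n]]$. There is a constant $c$ such that, for all $s<1$ close to $1$, the Gauss norm $|\cdot|_s$ of radius $s$ satisfies (1) for $a_j\in A$, with $\theta=s^{-c}$. If $s$ is rational, then $\{|T|\le s\}$ descends to an affinoid $X_s\subseteq\mathfrak X^{\rm rig}$ of defect at most $s^{-c}$.*

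*Proof.* Scale the $e_j$ so that they form an $R$-basis of $\mathcal O_L$. Let $Q$ be a power of the characteristic exponent of $k$ with $l^Q\subseteq k$. There are $u_i\in A$ with $u_i\equiv T_i^Q \bmod\pi$. Let $s^Q>|\pi|$; then $X_s$ is given by $|u_i|\le s^Q$.

Every element of $\mathcal O_L[[T]]$ is uniquely a sum $\sum b_{j\alpha}e_jT^\alpha$ with $b_{j\alpha}\in R[[u]]$ and $0\le\alpha_i<Q$, and its norm is $\max|b_{j\alpha}|_ss^{|\alpha|}$. The projections $A\otimes\mathcal O_L\to A$ are $A$-linear, and elements of $A$ have norm at most $1$. So we can take $c=nQ$. The last claim follows because $A[1/\pi]$ is dense in $\mathcal O(X_s)$. □

**1.4 Lemma.** *Let $\mathfrak Z$ and $\mathfrak N$ be smooth of locally ff type. A morphism $f\colon\mathfrak Z^{\rm rig}\to\mathfrak N^{\rm rig}$ which maps formal fibers into formal fibers extends uniquely to a morphism $\mathfrak Z\to\mathfrak N$.*

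*Proof.* We may assume that $\mathfrak Z$ is affine. There is a flat $\mathfrak Z'$ of tf type with a morphism $\mathfrak Z'\to\mathfrak Z$ that has a section over $\mathfrak Z_{\rm red}$, cf. [dJ] 7.1.13 and [K1] 2.1.7.2. The restriction of $f$ extends to an admissible blowup of $\mathfrak Z'$. Since blowups are closed and surjective, the map induced by $f$ on closed points is continuous on $\mathfrak Z'$, and hence on $\mathfrak Z$. We may therefore assume that $\mathfrak N$ is affine, and (B) applies. □

## 2. Subgroups generated by polydiscs

In this section, $G$ is any smooth rigid $K$-group, of dimension $d$, with unit $e$ and Lie algebra $\mathfrak g$. Small polydiscs in a chart at $e$ are open subgroups. Multiplying by such a subgroup makes any morphism from a smooth space to $G$ smooth.

**2.1 Lemma.** *Let $\Sigma\subseteq G$ be a quasi-compact open subgroup, and let $\mathfrak Y$ be smooth of tf type. If $f\colon\mathfrak Y^{\rm rig}\to G$ maps the generic fiber of a dense open $\mathfrak Y'\subseteq\mathfrak Y$ into $\Sigma$, then $f$ factors through $\Sigma$.*

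*Proof.* Locally, the tube of the diagonal of $\mathfrak Y$ is $\mathfrak Y^{\rm rig}\times\mathbb D^n$. Expand $\varphi(y,y')=f(y)^{-1}f(y')$ along the diagonal, using coordinates at the unit of the Néron model of $\Sigma$. The coefficients are power-bounded over $\mathfrak Y'$, hence everywhere. By (D), $\varphi$ maps the tube into $\Sigma$.

The quasi-compact open subspace $\varphi^{-1}(\Sigma)$ comes from an open part of an admissible blowup, which is proper. It therefore contains the generic fiber of an open neighborhood of the diagonal. This neighborhood meets $\mathfrak Y'\times\{y'\}$ for every $y'$, so $f(y')\in\Sigma$. □

A *cell* is a smooth affine formal scheme of tf type with geometrically integral special fiber. Its *generic point* is the Berkovich point over $C$ given by the supremum norm. A quasi-compact open subspace contains this point exactly when it contains the generic fiber of a dense open.

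Let $f\colon\mathfrak Y^{\rm rig}\to G$ be a smooth morphism from a cell, and let $y$ be the image of the generic point. By (A) and flat descent, $f$ induces a faithfully flat morphism from a dense open of $\mathfrak Y$ onto a cell $\mathfrak V$ with $V=\mathfrak V^{\rm rig}$ open in $G$. Its generic point is $y$. Fix a left invariant volume form $\omega$. Let $\operatorname{vol}(y)\in|K^\times|$ be the supremum norm of the quotient of $\omega$ by a local generator of $\Omega^d_{\mathfrak V}$.

**2.2 Lemma.**

*(i) Let $(y',V')$ be a second such pair, and let $\gamma$ be a point of $G$ with $\gamma y\in V'$. Then $\operatorname{vol}(y)\le\operatorname{vol}(y')$, and equality implies $\gamma y=y'$.*

*(ii) The stabilizer $\operatorname{Stab}(y)$ of $y$ under left translation is a quasi-compact open subgroup contained in $VV^{-1}$.*

*Proof.* Translation by $\gamma$ maps a dense open of $\mathfrak V$ to $\mathfrak V'$, with Jacobian of norm $\operatorname{vol}(y)/\operatorname{vol}(y')$. If this norm is $1$, the map is generically étale and hence dominant. This proves (i).

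By (i), the stabilizer is $\{\gamma:\gamma y\in V\}$, which lies in $VV^{-1}$. Let $\gamma$ vary in an affinoid, and cover $\{(\gamma,v):\gamma v\in V\}$ by finitely many rational domains $\{|b_i|\le|b_0|\}$. Expand $b_i=\sum_\nu b_{i\nu}(\gamma)\epsilon_\nu(v)$ in an orthonormal basis of $\mathcal O(V)$; this basis remains orthonormal over $C$. Then $(\gamma,y)$ lies in the rational domain if and only if
$$\max_{i,\nu}|b_{i\nu}(\gamma)|\le\max_\nu|b_{0\nu}(\gamma)|.$$
The $b_{i\nu}$ tend to zero and have no common zero, so this condition defines a finite union of rational domains. □

Let $\Delta$ be a closed polydisc. We call a smooth pointed morphism $g\colon\Delta\to G$ *confined* if its image lies in a quasi-compact open subgroup of $G_L$ for some finite extension $L$. Let $g_j\colon\Delta^j\to G$ be the $j$-fold product of $g$. Choose $b$ such that $\Delta$ becomes a unit polydisc over $K_b=K(\varpi)$, where $\varpi^b=\pi$.

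**2.3 Lemma.** *Let $g$ be confined.*

*(i) The image $\Sigma$ of $g_{2d}$ is a subgroup of $G$. Over $K_b$ it is the generic fiber of a smooth connected affine formal group $\mathfrak S$, and $g_d$ is dominant on special fibers.*

*(ii) The ring $\mathcal O(\mathfrak S)$ is graded by the decomposition $\bigoplus_{i\in\mathbb Z/b}\varpi^i\mathcal O(\Sigma)$.*

*(iii) The formal fiber $\Sigma^+$ at $e$ is an open polydisc over $K$, whose coordinates extend to $\Sigma$ with the same supremum norms.*

*Proof.* Take $L\supseteq K_b$. By (C), $g$ extends to a morphism from formal affine space to a smooth formal group $\mathfrak S$ whose generic fiber is open in $G_L$. On special fibers, the closures of the images of the $g_j$ form an increasing chain of geometrically integral varieties. It stabilizes for $j\ge d$ at a smooth connected subgroup.

Dilate $\mathfrak S$ in this subgroup and repeat. Each dilatation in positive codimension shrinks the Lie lattice, which always contains the lattice given by $dg_0$. So the process ends with $g_d$ dominant. Then $g_d$ is generically flat, and $g_{2d}$ is surjective on generic fibers. The special fiber is dominated by an affine space, so it is affine by Chevalley's theorem.

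Thus $\Sigma$ is a subgroup over $K$, and we can repeat the argument with $L=K_b$. This proves (i). The map $g_d^*$ is isometric after any extension of scalars, so $\Sigma$ has defect $1$ for $K_b$. This gives (ii), and Lemma 1.2 gives (iii). □

We say that $g$ *generates* $\Sigma$. The grading defines an action of $\mu_b$ on the special fiber of $\mathfrak S$.

**2.4 Lemma.** *Let $\mu_b$ act on a smooth connected affine $k$-group $\Gamma$ which is not solvable. Over $k^{\rm sep}$, the fixed subgroup has a cocharacter for which $2$ is a weight on $\operatorname{Lie}\Gamma$.*

*Proof.* Fixed subgroups of diagonalizable groups are smooth ([CGP] A.8.10), so they have split maximal tori over $k^{\rm sep}$. We may therefore assume $k=\bar k$.

The étale part of $\mu_b$ preserves a Borel subgroup and a maximal torus in it, by [St] 7.5. It fixes the sum of the positive coroots of the reductive quotient, which has weight $2$ on the simple root spaces. By conjugacy of maximal tori and induction, it remains to prove the following in characteristic $p$: if $\mu_p$ acts on a smooth connected affine group $\Gamma$, then a maximal torus $S$ of $\Gamma^{\mu_p}$ is maximal in $\Gamma$.

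The Lie algebra of $\Gamma'=Z_\Gamma(S)/S$ is graded by $\mathbb Z/p$, and its part of degree $0$ is the Lie algebra of a unipotent group. The $p$-th power of a homogeneous element has degree $0$. Hence all homogeneous elements are nilpotent in a faithful representation of $\Gamma'$. They form a set closed under brackets, so by Jacobson's form of Engel's theorem ([Ja] II.2) their span consists of nilpotent operators. Thus $\Gamma'$ contains no nontrivial torus. □

Put $J_n=\mathcal O_{G,e}/\mathfrak m^n$ and $\mathbb T=\{|t|=1\}\subseteq\mathbb G_m$. By conjugation, a homomorphism $\lambda\colon\mathbb T\to G$ grades each $J_n$. It thus defines an action $\lambda^{\rm ad}$ of the algebraic group $\mathbb G_m$ on the formal completion $\hat G$ of $G$ at $e$. An automorphism of $\hat G$ is *inner* if it is conjugation by a point of $G$. We call $\lambda$ *expanding* if $2$ is a weight on $\mathfrak g$ and if $\lambda^{\rm ad}(t)$ is inner for all $t\in\bar K^\times$.

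**2.5 Proposition.** *Let $g\colon P\times P'\to G$ be a smooth morphism from a product of open polydiscs, with $g(P\times0)=e$. Let $B\subseteq P$ and $B'\subseteq P'$ be closed concentric polydiscs, and put $\Delta_r=B\times B'(r)$. Suppose that $g|_{\Delta_1}$ is not confined.*

*Then there is a rational $\rho<1$ such that $g|_{\Delta_\rho}$ is confined and the group $\Sigma$ that it generates has the following property: over a finite unramified extension, there is an expanding homomorphism $\lambda\colon\mathbb T\to\Sigma$ with $\lambda(1+\mathbb D^1)\subseteq\Sigma^+$.*

*Proof.* Replacing $g$ by $g(z)g(z')^{-1}$, we may assume that all $g(\Delta_r)$ are symmetric. Call a rational $r$ confined if $g|_{\Delta_r}$ is, and let $\Sigma_r$ be the generated group. Small $r$ are confined, since a quasi-compact open neighborhood of $B\times0$ contains a tube, cf. [K1] 2.3.2.2. Let $\rho\le1$ be the supremum of the confined radii.

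*Step 1: $\rho$ is rational.* By Lemma 2.3, $r$ is confined if and only if $g(\Delta_r)^{2d}=g(\Delta_r)^{2d+1}$. Let $a$ vary in an annulus $r_0\le|a|\le1$ with $r_0<\rho$. By (A), the sets $g(\Delta_{|a|})^j$ are the fibers of a quasi-compact space $U_j$ which is flat over the annulus.

Choose a flat model of $U_{2d+1}$ over a model of the annulus, such that $U_{2d}$ comes from an open part with complement $Z$. By flatness, the two fibers over $a$ differ exactly when $a$ specializes into the constructible image of $Z$. So confinement of $|a|$ is a Boolean combination of finitely many inequalities $|f(a)|\le|f'(a)|$ between analytic functions. The truth value of such an inequality is constant near any irrational radius.

*Step 2: $\rho$ is confined.* Extend scalars so that $\Delta_\rho$ is a unit polydisc. Let $y(r)$ be the image under $g_d$ of the Gauss point of $\Delta_r^d$ over $C$; it depends continuously on $r$. For rational $r<r'<\rho$, the point $y(r')$ is the generic point of $\Sigma_{r'}$, so it is fixed by $g(\Delta_r)$. By continuity, so is $y(\rho)$.

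The quasi-compact open subspace $g^{-1}(\operatorname{Stab}y(\rho))\cap\Delta_\rho$ thus contains all $\Delta_r$ with $r<\rho$, and hence it contains the Gauss point of $\Delta_\rho$. By Lemma 2.1 it equals $\Delta_\rho$. In particular, $\rho<1$. Put $\Sigma=\Sigma_\rho$, with model $\mathfrak S$. Let $\Delta'\subseteq P\times P'$ be a closed polydisc all of whose radii exceed those of $\Delta_\rho$.

*Step 3: The special fiber of $\mathfrak S$ is not solvable.* Suppose that it is. It has no characters, being dominated by an affine space, so it is unipotent. After a finite extension, $\Sigma$ is then a closed unit polydisc with coordinates $x_1,\dots,x_d$ in which the reduced group law has the form
$$x_i+x_i'+p_i(x_1,x'_1,\dots,x_{i-1},x'_{i-1}).$$
The reduced inversion is triangular as well.

Let $Q=g_{2d}(\Delta'^{\,2d})$. Morphisms of separated Berkovich spaces map interior points to interior points ([T2] 5.7), so $\Sigma$ lies in the interior of $Q$. By the theorem of Lütkebohmert and Temkin ([Lü1] §5, [T1] 5.1), an affinoid domain in the interior of a separated space is a Weierstrass domain in the interior of a larger affinoid domain. After approximation, we may thus assume that the $x_i$ extend to a neighborhood of $\Sigma$.

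At each Berkovich point of $\Sigma$, the map $x$ is étale without boundary and has trivial residue field extension. So it is a local isomorphism there, by [Be] 3.4.1. Being injective on the compact set $\Sigma$, it identifies a neighborhood of $\Sigma$ with an open polydisc of radius greater than $1$. This polydisc has no boundary, so it is open in the Berkovich space of $QQ$ as well. Hence multiplication and inversion are given by overconvergent power series.

Choose positive integers $w_i$ such that $w_i$ bounds the weighted degree of the $i$-th reduced components of both maps. The remaining terms have Gauss norm less than $1$, and this persists on slightly larger polydiscs. So $\{|x_i|\le\tau^{w_i}\}$ is a subgroup for rational $\tau>1$ close to $1$. It is a neighborhood of $\Sigma$, and therefore contains $g(\Delta_r)$ for some $r>\rho$. This is a contradiction.

*Step 4: Construction of $\lambda$.* After a finite unramified extension, Lemma 2.4 gives a $\mu_b$-fixed cocharacter of the special fiber with weight $2$. It lifts successively modulo the powers of $\varpi$, by [SGA3] IX 3.6. At each step we replace the lift, viewed as a map of Hopf algebras, by its homogeneous part of degree $0$. This is again a homomorphism, because the other parts take values in an ideal of square zero. The limit descends to a homomorphism $\lambda\colon\mathbb T\to\Sigma$, and it maps $1+\mathbb D^1$ into $\Sigma^+$.

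*Step 5: $\lambda$ is expanding.* Let $Y$ be the closed subspace of the affinoid $\Delta'^{\,2d}\times\{|\pi|\le|t|\le|\pi|^{-1}\}$ where conjugation by $g_{2d}(z)$ equals $\lambda^{\rm ad}(t)$ on all $J_n$. For every $t\in\mathbb T$ it contains a point $(z,t)$ with $z\in\Delta_\rho^{2d}$. Some connected component $Y_0$ contains such points for infinitely many residue classes of $t$. Every power-bounded function on the ambient affinoid has the same residue at all these points.

If $t$ were power-bounded on $Y_0$, it would be integral over the ring of these functions ([BGR] 6.3.5/1), and its residue would take only finitely many values at our points. Hence $|t|$ exceeds $1$ somewhere on $Y_0$. By connectedness, $|t|$ takes all rational values in some interval $[1,1+\varepsilon]$. The $t$ for which $\lambda^{\rm ad}(t)$ is inner form a subgroup of $\bar K^\times$ containing $\mathbb T$, so they exhaust $\bar K^\times$. □

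## 3. The formal group of discs

From now on we assume that $G$ has a tf Néron model $\mathfrak G$. This assumption is preserved by finite unramified extensions. It implies:

$(*)$ *The derivatives at $0$ of the pointed morphisms from the closed unit disc to $G$ form a bounded subset of $\mathfrak g$.*

Indeed, they lie in the image of $\operatorname{Lie}\mathfrak G$.

**3.1 Lemma.** *There is no nontrivial action of $\mathbb G_{m,K}$ on $\hat G$ by inner automorphisms.*

*Proof.* Given such an action, choose formal coordinates that are eigenfunctions. An axis of nonzero weight is a formal curve $c$ over $K$ with $c'(0)\ne0$. It satisfies $\varphi(c(x))=c(ax)$ for some inner automorphism $\varphi$ and some $|a|>1$.

In suitably scaled analytic coordinates, $\varphi$ is a linear map $A$ plus higher terms with integral coefficients. The coefficients of $c$ then satisfy $(a^n-A)c_n=q_n(c_1,\dots,c_{n-1})$ with integral polynomials $q_n$. For large $n$, the matrix $(a^n-A)^{-1}$ is integral. After rescaling $x$, all $c_n$ are therefore integral, so $c$ converges near $0$.

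The formula $c(x)=\varphi^m(c(a^{-m}x))$ extends $c$ to the affine line. The extension is defined over $K$ by (D), which contradicts $(*)$. □

**3.2 Proposition.** *There is an open subgroup $G^+\subseteq G$ which is an open polydisc and through which every pointed morphism from an open $K$-polydisc factors. Its formation commutes with finite unramified Galois extensions.*

*Proof.* By Proposition 2.5 and Lemma 3.1, a smooth pointed morphism from an open polydisc is confined on every closed concentric subpolydisc. The resulting groups $\Sigma^+$ form a directed family $\mathcal P$, since we can multiply the generating morphisms. Their union $G^+$ has the factorization property. We must show that it is a polydisc.

By $(*)$, the seminorm $\|v\|=\inf_{P\in\mathcal P}\|v\|_P$ on $\mathfrak g$ is a norm. Choose an orthogonal basis $v_i$, and put $s_i=\|v_i\|^{-1}$. Choose $P_1\subseteq P_2\subseteq\cdots$ in $\mathcal P$ with $\|\cdot\|_{P_j}\le\theta_j\|\cdot\|$ and $\theta_j\to1$. For $P\in\mathcal P$, pick $P'\in\mathcal P$ containing $P$ and $P_j$. Lemma 1.1 gives $P(\theta_j^{-2})\subseteq P'(\theta_j^{-2})\subseteq P_j$. Hence $G^+=\bigcup P_j$.

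Fix $i$, and consider the functions $Y_i$ on $P_j$ with $Y_i(e)=0$, differential $v_i^*$ at $e$, and $|Y_i|\le s_i$. As $j$ grows, they form a decreasing sequence of nonempty cosets of submodules. These cosets are closed under coefficientwise convergence, and they lie in a module isomorphic to $R^{\mathbb N}$, which is linearly compact. So some $Y_i$ lies in all of them.

The map $Y=(Y_i)$ sends $G^+$ to the open polydisc $P_\infty$ of radii $s_i$. By Lemma 1.1 it has an inverse on each $P_\infty(\theta_j^{-2})$. By (D), these inverses glue to a two-sided inverse of $Y$.

The analogous group over an unramified Galois extension is Galois stable, so it descends to an open subspace $U\subseteq G$. Taking traces shows that $U$ has defect $1$. By Lemma 1.2, $U$ is a $K$-polydisc, and hence $U=G^+$. □

Scale the coordinates so that $1\le s_i<|\pi|^{-1}$, and put
$$H=\{|Y_1|<1,\dots,|Y_d|<1\}\subseteq G^+ .$$
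A pointed morphism $\mathbb D^n\to G$ has coefficients in $K$ that are bounded by the $s_i$, hence by $1$. So it factors through $H$. In particular, $H$ is a subgroup, and it is the generic fiber of a formal Lie group $\mathfrak H=\operatorname{Spf}R[[Y]]$.

**3.3 Proposition.** *Let $\mathfrak X=\operatorname{Spf}A$ be smooth and local, with generic fiber $X$. Every morphism $g\colon X\times\mathbb D^m\to G$ with $g(X\times0)=e$ factors through $H$.*

*Proof.* After an unramified extension, the residue field of $A$ is purely inseparable over $k$. If it equals $k$, then $X$ is a unit polydisc and we are done. So let $\operatorname{char}k=p$. Choose $L$ as in Lemma 1.3 and separable over $K$. We may assume that $g$ is smooth.

For rational $s$ close to $1$, apply Proposition 2.5 over $L$ to $\Delta_1=X_{s,L}\times\{|u|\le s\}$. Put $\rho=1$ if $g|_{\Delta_1}$ is confined. In either case, the group $\Sigma$ generated by $g|_{\Delta_\rho}$ is the image of a smooth $K$-morphism, so it is defined over $K$. Since $g_d^*$ is isometric, Lemma 1.3 for $\mathfrak X^d$ bounds the defect of $\Sigma$ by $s^{-c}$, with $c$ independent of $s$. Lemma 1.2 and Proposition 3.2 give
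$$\Sigma^+(\kappa)\subseteq G^+_L,\qquad \kappa=s^{4c}.\tag{2}$$

Suppose that $\rho=1$ for values of $s$ arbitrarily close to $1$. For $x\in X_s$, the map $g(x,\cdot)$ sends $\{|u|<s\}$ into $\Sigma^+$, and hence $\{|u|<s\kappa\}$ into $G^+$. Letting $s\to1$, we see that the Taylor coefficients of $Y_i\circ g$ along $X\times0$ are bounded by $s_i$. Supremum norms of bounded functions on $X$ lie in $|K|$, so these coefficients lie in $A$ by (B). By (D), $g$ factors through $H$.

It remains to exclude $\rho<1$ for $s$ close to $1$. Fix a power $q$ of $p$ with $q>2\cdot3^{d^2}$. Take $s$ so close to $1$ that $s_i\kappa^{-q}<|\pi|^{-1}$ for all $i$, and suppose $\rho<1$. Then we have an expanding $\lambda$ over a finite separable extension $L'$ of $K$ with uniformizer $\pi$.

*Step 1: An algebraic group.* Let $M_n\subseteq\operatorname{GL}(J_n)$ be generated by the $G(K^{\rm sep})$-conjugates of the Galois conjugates of $\lambda^{\rm ad}$. It is smooth, connected and defined over $K$, and $M_{n+1}\to M_n$ is surjective. Some product $\mathbb G_m^N\to M_n$ of generating cocharacters is dominant. Its restriction to $\mathbb T^N$ factors through $G$, so $\dim M_n\le d$.

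Hence one such product is dominant for all large $n$. The function fields of the $M_n$ then form an increasing chain in a finitely generated field, and this chain is stationary. So $M=M_n$ is independent of $n$ for large $n$. It acts faithfully on $\hat G$, and all its points act by inner automorphisms.

Fix such an $n\geq2$. The group $M$ is normal in the Zariski closure $\tilde M$ of the image of $G(K^{\rm sep})$ in $\operatorname{GL}(J_n)$. Let $W$ be a faithful representation of $\tilde M/M$, viewed as a representation of $G$.

*Step 2: Descending $\lambda|_{\mu_q}$.* By (2), we have $Y_i\circ\lambda=\sum_{j\ge1}a_{ij}(t-1)^j$ with $|a_{ij}|\le s_i\kappa^{-j}$. In $\mathcal O_{L'}[t]/(t^q-1)$, the element $(t-1)^j$ is divisible by $\pi^{\lfloor j/q\rfloor}$. The numbers $|a_{ij}\pi^{\lfloor j/q\rfloor}|$ tend to zero and are less than $|\pi|^{-1}$, hence at most $1$. Thus $\lambda|_{\mu_q}$ extends to a homomorphism $\mu_q\to\mathfrak H$ over $\mathcal O_{L'}$.

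The augmentation ideal of $\mu_q$ is nilpotent modulo each power of $\pi$. So the homomorphisms $\mu_q\to\mathfrak H$ are represented by a closed formal subscheme of the $\pi$-adic affine space of dimension $d(q-1)$ over $R$. It is smooth, since $\mathfrak H$ is formally smooth and $\mu_q$ has no higher Hochschild cohomology. After a finite unramified extension of $K$, the connected component containing $\lambda|_{\mu_q}$ therefore has an $R$-point $\mu$.

The weights of $\mu_q$ on a representation of $G$ are constant along the connected generic fiber of this component. So $\mu$ acts trivially on $W$ and has weight $2$ on $\mathfrak g$. It thus induces a $K$-homomorphism $\mu_q\to M$ with weight $2$ on $\mathfrak g$.

*Step 3: The contradiction.* The image of $\mu_q$ lies in the identity component $Z$ of its centralizer in $M$. This is clear if $\operatorname{char}K=p$. In characteristic zero it holds because a semisimple element of a connected group lies in a torus. The group $Z$ is smooth, so it has a maximal torus $T$ defined over $K$, and $T$ contains the central image of $\mu_q$.

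We obtain a Galois invariant homomorphism $X^*(T)\to\mathbb Z/q$ whose image contains $2$. The Galois group acts on $X^*(T)$ through a finite group of some order $N\le3^{d^2}$, by Minkowski's lemma. If $T$ were anisotropic, summing over this group would give $q\mid 2N$, which is impossible. So $T$ has a nontrivial cocharacter over $K$, and this contradicts Lemma 3.1. □

## 4. Néron models of formally finite type

A *test* is a morphism $f\colon\mathfrak Z^{\rm rig}\to G$ with $\mathfrak Z$ smooth and affine of ff type over $R$. Let $N\subseteq G$ be the union of the images of all smooth tests. It is an open subgroup, and every test factors through it, as one sees by multiplying with $H$. We will show that $N$ has a smooth model whose formal fibers are the cosets of $H$.

Let $\mathfrak X$ be the completion of $\mathfrak Z$ at a closed point. The completion of $\mathfrak X\times\mathfrak X$ along the diagonal has generic fiber $\mathfrak X^{\rm rig}\times\mathbb D^n$. Applying Proposition 3.3 to $f(x)^{-1}f(x')$ and to $f(x)hf(x)^{-1}$, we obtain:

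$(**)$ *Every test maps each formal fiber into a coset of $H$, and $H$ is normal in $N$.*

For rational $r<1$, put $H_r=\{|Y|\le r\}$. This is a normal subgroup of $N$, and its cosets in $H$ are the closed balls of radius $r$. Let $\mathfrak P$ be the dilatation of $\mathfrak H$ in the origin. Its generic fiber is $H_{|\pi|}$, and its special fiber is a vector group.

Fix a separable algebraic extension $K^\flat/K$ with uniformizer $\pi$ and residue field $\bar k$. Then $H(K^\flat)\subseteq H_{|\pi|}$. A *family* is the composite of a test with a morphism $\mathfrak Y\to\mathfrak Z_{\mathcal O_L}$, where $L\subseteq K^\flat$ is finite over $K$ and $\mathfrak Y$ is a cell over $\mathcal O_L$. Products and inverses of families are families, and $\mathfrak P$ is a smooth family.

**4.1 Lemma.** *Over some finite $L\subseteq K^\flat$ there is a connected smooth formal group $\mathfrak S$ of tf type with the following properties. Its generic fiber $\Sigma$ is an open subgroup of $N_L$, its formal fiber at $e$ lies in $H$, and every family maps into a single left coset of $\Sigma$.*

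*Proof.* Let $h$ be a smooth family, with $y$ and $\mathfrak V$ as in Lemma 2.2. A flat morphism of smooth formal schemes maps formal fibers onto formal fibers as adic spaces, because it has finite flat multisections on complete local rings. By $(**)$, the formal fibers of $\mathfrak V$ therefore lie in cosets of $H$. If we normalize $\omega$ to generate $\Omega^d_{\mathfrak H}$, it follows that $\operatorname{vol}(y)\le1$.

Since $\operatorname{vol}(y)\in|K^\times|$, we can choose $h$ with maximal volume. After a left translation, its image contains $e$. Put $\Sigma=\operatorname{Stab}(y)\subseteq VV^{-1}\subseteq N_L$.

Let $h'$ be any family, and let $(y',V')$ belong to the smooth family $h'h$. For $z$ in the generic fiber of a dense open we have $h'(z)y\in V'$. By maximality and Lemma 2.2 (i), $h'(z)y=y'$. So $h'(z)^{-1}h'(z')\in\Sigma$ generically, and by Lemma 2.1 this holds everywhere.

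In particular, $h$ maps into $\Sigma$, and hence into the identity component of its Néron model $\mathfrak S$. Since $\Sigma\subseteq VV^{-1}$, the group $\mathfrak S$ is connected with generic fiber $\Sigma$. The point $y$ is invariant under $\Sigma$, so it specializes to the generic point of $\mathfrak S$. Thus $h$ is generically flat over $\mathfrak S$. As above, some formal fiber of $\mathfrak S$ lies in a coset of $H$, and by translation they all do. □

**4.2 Lemma.** *The group $\Sigma H=\bigcup_r\Sigma H_r$ is the generic fiber of a smooth formal $\mathcal O_L$-scheme $\mathfrak M$ of ff type, with $\mathfrak M_{\rm red}$ quasi-projective. Its formal fibers are the cosets of $H$. Each of them has coordinates $(w,u)$ in which $\Sigma H_r$ is given by $|u|\le r$, for all $r\ge|\pi|$.*

*Proof.* The family $\mathfrak P$ maps to $\mathfrak S$. Its image in the special fiber $\bar{\mathfrak S}$ is a split unipotent group $U$, say of dimension $c$. The quotient $Z=\bar{\mathfrak S}/U$ is smooth and quasi-projective. Every formal fiber of $\mathfrak S$ contains a $K^\flat$-point, and $H(K^\flat)\subseteq H_{|\pi|}$. So two points of $\Sigma$ lie in the same coset of $H$ exactly when they have the same image in $Z$.

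Over an affine open $W\subseteq Z$, the $U$-torsor $\bar{\mathfrak S}\to Z$ has a section. Lift it to $\sigma\colon\mathfrak W\to\mathfrak S$, where $\mathfrak W$ is a smooth lift of $W$. We have
$$\pi\operatorname{Lie}\mathfrak H=\operatorname{Lie}\mathfrak P\subseteq\operatorname{Lie}\mathfrak S\subseteq\operatorname{Lie}\mathfrak H .$$
Hence, modulo $\pi$, the kernel of $\operatorname{Lie}\mathfrak S\to\operatorname{Lie}\mathfrak H$ lies in $\operatorname{Lie}U$. So $\sigma^{-1}d\sigma$ embeds the tangent spaces of $W$ into the reduction of $\operatorname{Lie}\mathfrak H$. Locally on $W$, their images are complementary to the tangent space of a coordinate subdisc $\mathbb D^c\subseteq H$. Consider
$$\varphi\colon\mathfrak W^{\rm rig}\times\mathbb D^c\to G_L,\qquad(w,u)\mapsto\sigma(w)u .$$
It maps each formal fiber into a coset of $H$, with a differential that is invertible over the valuation ring. By Lemma 1.1 this map is an isomorphism, and hence an isometry. Distinct formal fibers give distinct cosets, so $\varphi$ is an open immersion by (E).

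Let $\mathfrak S_W\subseteq\mathfrak S$ be the preimage of $W$. The product map $\mathfrak W\times\mathfrak P\to\mathfrak S_W$ is faithfully flat. Together with the isometry, this gives
$$\varphi\big(\mathfrak W^{\rm rig}\times\{|u|\le r\}\big)=\sigma(\mathfrak W^{\rm rig})H_r=\mathfrak S_W^{\rm rig}H_r\qquad(r\ge|\pi|).$$
Thus $\mathfrak W\times\operatorname{Spf}\mathcal O_L[[u]]$ is a model of $\mathfrak S_W^{\rm rig}H$, compatibly with shrinking $W$. By (B) these models are unique, so they glue to $\mathfrak M$. □

**4.3 Lemma.** *Over a finite extension, every test maps each connected component of its domain into a coset of $\Sigma H$.*

*Proof.* After a finite extension within $K^\flat$, we may assume that $\mathfrak Z_{\rm red}$ is geometrically reduced, and we may treat one geometric connected component at a time. After a left translation, some rational point maps to $e$.

A morphism from a smooth connected affine $\bar k$-curve to $\mathfrak Z_{\rm red}$ lifts to a family, because $\mathfrak Z$ is smooth. Any two closed points are joined by a chain of such curves. The images of two $K^\flat$-points of one formal fiber differ by an element of $H(K^\flat)\subseteq\Sigma$. By Lemma 4.1, all $K^\flat$-points and all lifted curves therefore map into $\Sigma$.

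Hence the formal fiber at a closed point $z$ maps into a formal fiber of $\mathfrak M$, and the coordinates $u$ of Lemma 4.2 pull back to $\hat{\mathcal O}_{\mathfrak Z,z}$. They are divisible by $\pi$ on every lifted curve through $z$. So their reductions vanish on all algebraic curve germs in $\mathfrak Z_{\rm red}$ at $z$, and by Artin approximation on all formal arcs. Since the complete local ring of $\mathfrak Z_{\rm red}$ is reduced, they vanish in it.

Let $a_1,\dots,a_m$ generate the biggest ideal of definition of $\mathfrak Z$. We have shown that $|u|\le\max|a_i|$ on each formal fiber. Thus the affinoid $\{|a_i|\le r\}$ maps into $\Sigma H_r$, and these affinoids exhaust $\mathfrak Z^{\rm rig}$. □

**4.4 Theorem.** *A smooth rigid $K$-group $G$ has an ff Néron model $\mathfrak N$ if and only if it has a tf Néron model $\mathfrak G$. In this case $\mathfrak N^{\rm rig}$ is an open subgroup of $G$, and $\mathfrak G$ is the dilatation of $\mathfrak N$ in the Zariski closure $S$ of $\mathfrak N(k^{\rm sep})$.*

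*Proof.* Assume that $\mathfrak G$ exists, and let $N'$ be a connected component of $N$. By Lemma 4.3, $\Sigma H$ is the geometric identity component of $N$. So over a finite Galois extension $E/K$, the space $N'_E$ is a finite disjoint union of translates of $\Sigma H$. It has a model $\mathfrak M'$ consisting of copies of $\mathfrak M_{\mathcal O_E}$.

The Galois group permutes the cosets of $H$, so it acts on $\mathfrak M'$ by Lemma 1.4. By quasi-projectivity, $\mathfrak M'$ is covered by stable affine opens $\operatorname{Spf}B'$. Let $B\subseteq B'$ be the ring of invariants. We claim that $B'=B\otimes_R\mathcal O_E$.

Write $b\in B'$ as $\sum b_je_j$, where $(e_j)$ is an $R$-basis of $\mathcal O_E$ and $b_j\in B[1/\pi]$. Every point of $(\operatorname{Spf}B')^{\rm rig}$ lies in the image of a test $f$ on some local $\operatorname{Spf}A$. By $(**)$ and (B), this test induces an equivariant homomorphism $f^*\colon B'\to A\otimes\mathcal O_E$. Hence $f^*b_j\in A$. It follows that the $b_j$ are power-bounded, so they lie in $B$. This proves the claim.

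By finite flat descent, $\operatorname{Spf}B$ is smooth of ff type. These formal schemes glue to a model of $N'$. Let $\mathfrak N$ be the disjoint union of these models over all $N'$. Its generic fiber is $N$, and its formal fibers are the cosets of $H$. By $(**)$ and Lemma 1.4, every test extends uniquely to $\mathfrak N$.

Conversely, let $\mathfrak N$ be an ff Néron model; it is a formal group scheme. The reduced scheme $S$ is geometrically reduced and stable under the group law, so it is a smooth $k$-group. Its ideal is open, and it is locally generated by $\pi$ and a sequence that is regular modulo $\pi$. The dilatation in $S$ is therefore flat and of locally tf type, and its special fiber is an affine bundle over $S$. So it is smooth. Separable points are dense in a smooth $k$-scheme, so every morphism from a smooth formal scheme of locally tf type to $\mathfrak N$ factors uniquely through this dilatation. □

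## 5. Bounded morphisms

**5.1 Theorem.** *Let $G$ have a tf Néron model $\mathfrak G$, and let $\mathfrak X$ be smooth of locally ff type. A morphism $f\colon\mathfrak X^{\rm rig}\to G$ extends to a morphism $\mathfrak X\to\mathfrak G$ if and only if it maps each formal fiber of $\mathfrak X$ into a quasi-compact open subspace of $G$.*

*Proof.* The condition is clearly necessary. Assume that it holds, and extend $f$ to $\mathfrak X\to\mathfrak N$.

It suffices to show that each formal fiber maps into a quasi-compact open subspace *of $N$*. Indeed, the biggest ideal of definition of $\mathfrak N$ then pulls back to functions of supremum norm less than $1$ on each formal fiber, that is, to multiples of $\pi$. So the special fiber of $\mathfrak X$ maps to $\mathfrak N_{\rm red}$. Its schematic image is geometrically reduced and hence lies in $S$. By Theorem 4.4, $f$ extends to $\mathfrak G$.

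We may thus assume that $\mathfrak X$ is local and, after an unramified extension, that its residue field is purely inseparable over $k$. Choose $L$ as in Lemma 1.3. Consider the smooth local test
$$g(x,x',h)=f(x)^{-1}f(x')h,\qquad h\in\{|Y|<|\pi|\}.$$
Over $L$ it is a pointed morphism from an open unit polydisc to $H$. On the closed polydisc of rational radius $r$ it takes values in $H_r$, so it is confined there and generates a group $\Sigma_r$.

Let $\eta_r$ be the Gauss point of radius $r$ in the domain of $g_d$, and put $y(r)=g_d(\eta_r)\in G_C$. By continuity, $y(r')$ is fixed by $\Sigma_r$ for all real $r'>r$. By assumption, finitely many affinoids cover the image of $g_d$. We will show that the $y(r)$ have a formally unramified limit point.

*Step 1: A translate of $g_d$ maps into an affinoid.* Choose an affinoid $V$ containing $y(r_j)$ for rational radii $r_j\to1$. Let $E$ be the completed residue field of a limit point of the $y(r_j)$ in $V_C$, and let $\gamma\in V(E)$ be the corresponding point. For $a\in\mathcal O(V)$, expand
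$$a(v\,g_d(T))=\sum_\alpha a_\alpha(v)T^\alpha .$$
The affinoid $V$ contains the generic fiber of a dense open of the model of $\Sigma_{r_j}$, and this generic fiber is stable under $\Sigma_{r_j}^+$. Hence $|a_\alpha(y(r_j))|\,r_j^{|\alpha|}\le|a|$, and in the limit $|a_\alpha(\gamma)|\le|a|$. By the identity theorem, $\gamma g_d$ maps the whole open polydisc over $E$ into $V_E$.

*Step 2: The value group.* The group $\sqrt{|E^\times|}$ is countable, so we can choose new radii $r_j\to1$ outside it. Let $\xi$ be the limit of the $y(r_j)$ along a nonprincipal ultrafilter. Let $V'\subseteq G$ be an affinoid containing almost all $y(r_j)$, and let $F$ be the completed residue field of the image of $\xi$ in $V'$. We claim that $|F^\times|=|K^\times|$.

Let $a\in\mathcal O(V')$ with $a(\xi)\ne0$. Almost all $\eta_{r_j}$ map under $\gamma g_d$ into one rational subdomain of $V_E$ that is contained in $\gamma V'_E$. On this subdomain, $a\circ\gamma^{-1}$ is a uniform limit of quotients of functions on $V_E$. So there are nonzero bounded power series $b,b'$ over $E$ with
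$$|a(y(r_j))|=|b|_{r_j}/|b'|_{r_j}\qquad\text{for almost all }j.$$
Let $\beta_j$ and $\beta'_j$ be the absolute values of the coefficients of dominant terms of $b$ and $b'$ at radius $r_j$. We have $|b|_{r_j}\le\beta_j\le|b|_1$, and likewise for $b'$. Hence $\beta_j/\beta'_j\to|b|_1/|b'|_1=|a(\xi)|$.

On the other hand, $|a(y(r_j))|\in|K^\times|\,r_j^{\mathbb Z}$, because $g_d$ and its coordinates are defined over $L$. Since $r_j\notin\sqrt{|E^\times|}$, we get $\beta_j/\beta'_j\in|K^\times|$. By discreteness, $|a(\xi)|\in|K^\times|$.

*Step 3: The residue field.* Let $L'\supseteq L$ be any extension as in Lemma 1.3. The inequality of that lemma passes to the completed residue field of the image of $\eta_{r_j}$ over $K$. It therefore holds at $y(r_j)$ for functions on $V'$, with constants $r_j^{-c}\to1$. So an orthogonal basis of $L'/K$ remains orthogonal over $F$. Hence the residue field of $F$ is linearly disjoint from all purely inseparable extensions of $k$, that is, it is separable over $k$.

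*Step 4: Conclusion.* By [El] Théorème 7, $V'$ is the generic fiber of the completion of an $R$-scheme of finite type with smooth generic fiber. By [BLR] 3.6/4, every point of such a scheme with values in an extension that has uniformizer $\pi$ and separable residue field lifts to the smooth locus of a smoothening. So $\xi$ lies in the image of a smooth formal scheme of tf type, and hence in a quasi-compact open $Q\subseteq N$.

Every point of every $\Sigma_r$ fixes $\xi$, and so it lies in $QQ^{-1}$. Thus $f(x)^{-1}f(x')\in QQ^{-1}$ for all $x$ and $x'$, as desired. □

**5.2 Corollary.** *Let $G$ have a tf Néron model $\mathfrak G$. Then $\mathfrak G$ is the ff Néron model of $G$ if and only if $H$ lies in a quasi-compact open subspace of $G$. This holds in each of the following cases:*

*(i) $G$ is quasi-compact.*

*(ii) $G=\mathscr G^{\rm an}$ for an algebraic group $\mathscr G$ such that $\mathscr G_{\bar K}$ has no nontrivial smooth connected unipotent normal subgroup.*

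*(iii) $G=\mathscr G^{\rm an}$ for any algebraic group $\mathscr G$, and $\operatorname{char}K=0$.*

*Proof.* The criterion follows from Theorem 5.1 and $(**)$, and (i) is then obvious.

In case (ii) we may assume that $\mathscr G$ is connected. Over a finite extension, the quotient $\mathscr B$ of $\mathscr G$ by its derived group is semi-abelian with semi-abelian reduction, and $\mathscr G\to\operatorname{GL}(\mathfrak g)\times\mathscr B$ is finite. The image of $H$ in $\operatorname{GL}(\mathfrak g)$ is bounded, since it preserves $\operatorname{Lie}\mathfrak H$. The identity component of the Néron lft-model of $\mathscr B$ commutes with further finite extensions. By [BS] 6.2, the quasi-compact generic fiber of its completion therefore contains the images of all $H_r$.

In case (iii), the unipotent radical is defined over $K$ and split. It is trivial by $(*)$, so (ii) applies. □

For the remaining algebraic groups in characteristic $p$, Theorem 4.4 provides $\mathfrak N$ whenever $\mathfrak G$ exists, but we have not determined whether the two always coincide.
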